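\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Fin}{\operatorname{Fin}}

\begin{document}

\title[Measure preserving actions of $L^0(\mu,G)$]{Measure preserving actions
of the groups of\\ measurable functions with values\\ in a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all probability preserving Boolean actions, ergodic or not, of the
group $L^0(\mu,G)$ for an arbitrary Polish group $G$. Each of them is a factor
of an action on a branching system of particles that are located at finite
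subsets of the base space and carry a conditionally Gaussian field. For a class
of actions that contains an extension of every action, the branching and
covariance data form a complete isomorphism invariant. The proof combines sated
extensions, the L{\'e}vy--It{\^o} decomposition, and a structure theorem for
local random measures.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the measurable dynamics of the Polish group $L^0(\mu,G)$ of
measurable functions with values in a Polish group $G$, taken with pointwise
multiplication and convergence in measure. Actions of such groups often cannot
be realized on points \cite{GTW}. The right objects are therefore
\emph{Boolean actions}, that is, continuous homomorphisms to the automorphism
group of a measure algebra.

The linear side of the subject is understood when $G$ is the circle group
$\mathbb T$. Solecki \cite{S1} proved that unitary representations of
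$L^0(\mu,{\mathbb T})$ are built from evaluations at finitely many points. He
later found a spectral constraint on the Koopman representations of ergodic
actions, and used it to show that the closed group generated by a generic
measure preserving transformation is not $L^0(\mu,{\mathbb T})$ \cite{S3}. Moore
and Solecki \cite{MS} showed that the constraint is sharp. As for the actions
themselves, there are Gaussian constructions \cite{GTW}, \cite{Pe} and Poisson
constructions \cite{AR}, but we know of no general description in the
literature.

We give such a description for every Polish group $G$; see
Theorem~\ref{T:main}. The model actions look as follows. One starts with a single
particle. At stage $n$, every finite cluster of existing particles independently
produces new particles located at $n$-element subsets of the base space, some at
prescribed sites and the others according to a Poisson process. At the end, every
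cluster receives an independent Gaussian field. A function $g\in L^0(\mu,G)$
acts on a particle only through its values at the location of that particle. We
prove that \emph{every action is a factor of a model}. More precisely, every
action has a sated extension, sated actions are isomorphic to models, and factor
maps between them do nothing but delete and relabel particles and restrict the
Gaussian field. The uniqueness part of the theorem concerns sated actions only.
A general action has many sated extensions, and Corollary~\ref{C:eq} recovers
it from two of them.

For locally compact $G$, the data of a model are made of ordinary
$G^n$-spaces and representations of $G^n$, and every ergodic action is a factor
of an ergodic model when $\mu$ is atomless; see Proposition~\ref{P:lc} and
Theorem~\ref{T:erg}. That theorem also covers nonsingular actions. Particles are
needed for ergodic actions exactly when $G$ is not compact
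(Corollary~\ref{C:gauss}). Together with \cite{S1}, our results also describe
the actions of $C(M,{\mathbb T})$ for zero-dimensional $M$
(Corollary~\ref{C:cont}). Along the way, we get a short proof that no ergodic
action of $L^0(\mu,G)$, with $\mu$ atomless, commutes with a generic
transformation (Corollary~\ref{C:gen}).

The closest earlier results are the representation theorems of Aldous \cite{Al}
and Hoover \cite{Ho} for exchangeable arrays and of Kallenberg \cite{Ka} for
exchangeable random measures in the plane, Feldman's theory of continuous
products \cite{Fe}, and the Foia{\c s}--Str{\u a}til{\u a} theorem \cite{FS};
see also \cite{LPT}. In our setting no symmetry moves the points of the base
space, and all degrees occur at once. The proof starts from a spectral measure
on finite sets, modelled on Tsirelson's spectral measure of a noise \cite{Ts}.
Austin's method of sated extensions \cite{Au}, applied to a relative product of
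the kind used by Host \cite{Hs}, gives conditional independence. The
L{\'e}vy--It{\^o} decomposition then applies in each degree. The main step is to
show that its random characteristics depend on the lower degrees only through a
sum over finite clusters of particles; this is Lemma~\ref{L:key}.

\subsection*{Notation and conventions}
Measure spaces are standard Borel and $\sigma$-finite, and $\sigma$-fields are
taken modulo null sets. Hilbert spaces are separable and real; we complexify
them when exponentials appear. Representations are orthogonal and strongly
continuous. Boolean actions preserve the measure unless they are called
nonsingular, and we write $gf=f\circ g^{-1}$. Identities involving a group
element hold outside a null set that may depend on that element. A
\emph{system} is a Boolean action on a probability space $(\Omega,P)$. Its
\emph{factors} are the invariant sub-$\sigma$-fields, and functions on a factor
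are regarded as functions on the extension. A random countable set is identified
with its counting measure. The \emph{intensity} of a random measure $\Lambda$ is
the measure $\E\Lambda$. For a measure $\rho$ and a kernel $\kappa$, we write
$\rho\otimes\kappa$ for $\rho(ds)\kappa(s,dz)$.

\section{Actions of $L^0(\mu,G)$}

Let $G$ be a Polish group, let $\mu$ be a Borel probability measure on a standard
Borel space $X$, possibly with atoms, and put $L=L^0(\mu,G)$. There is no loss in
taking $X=\{0,1\}^{\mathbb N}$. For a Borel set $A\subseteq X$, let $L_A$ be the
normal subgroup of functions equal to $1$ outside $A$, and let $g\mapsto g_A$ be
the natural homomorphism of $L$ onto $L_A$. We write $\Fin(A)$ for the set of
finite subsets of $A$, and $A^{(n)}$ for the set of $n$-element subsets.

An \emph{$r$-cell} is a cylinder determined by the first $r$ coordinates. Any
$n$ distinct $r$-cells determine an \emph{$r$-box}, the set of all
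$S\in X^{(n)}$ that meet each of them. Two boxes are nested or disjoint, and
$X^{(n)}$ is the disjoint union of countably many maximal boxes.

\subsection{Description of actions}\label{Su:des}

A \emph{local space of degree $n$} is a measure space $(Y,\eta)$ with a Boolean
action of $L$ and a Borel map $\ell\colon Y\to X^{(n)}$ such that
\begin{gather}
\eta(\{y\colon \ell(y)\cap N\neq\emptyset\})=0\ \text{ whenever }\mu(N)=0,
\label{A1}\tag{A1}\\
\ell(gy)=\ell(y),\ \text{ and }\ gy=y\text{ if }g=1\text{ on }\ell(y).
\label{A2}\tag{A2}
\end{gather}
We call $y\in Y$ a \emph{particle} and $\ell(y)$ its \emph{location}. The
measure $\eta$ may be zero. In degree $0$ the action is trivial.

Let $\nu$ be a $\sigma$-finite measure on $Y$ that gives mass $0$ or $1$ to each
fiber of $\ell$. The countably many locations whose fibers have mass $1$ are the
\emph{sites} of $\nu$. Let $\nu^c$ be the restriction of $\nu$ to the union of
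the other fibers. A \emph{$\nu$-brood} consists of a Poisson process with
intensity $\nu^c$ and of one point over each site, chosen according to $\nu$,
all these being independent. Its intensity is $\nu$.

A \emph{cascade} consists of local spaces $(Y_n,\eta_n)$ of degree $n$, for
$n\geq 0$, with $\eta_0$ a probability measure, and of Borel \emph{parent maps}
$p\colon Y_n\to\C_{n-1}$, for $n\geq1$, subject to two conditions stated below.
Here $\C_n$ is the space of \emph{clusters}: finite sets
$s\subseteq Y_0\sqcup\dots\sqcup Y_n$ that have exactly one point in $Y_0$ and
satisfy $p(y)\subseteq s$ for all $y\in s\setminus Y_0$. We state the conditions
while defining random sets $\xi_n\subseteq Y_n$ by recursion. Write
$\xi_{\leq n}=\xi_0\cup\dots\cup\xi_n$, and let $\rho_n$ be the intensity of the
random set of clusters contained in $\xi_{\leq n}$.

The set $\xi_0$ consists of one point with law $\eta_0$. For $n\geq 1$ we require
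that, for almost all $y\in Y_n$,
\begin{equation}\label{A3}\tag{A3}
p(gy)=gp(y),\ \text{ and }\ \ell(y')\subseteq\ell(y)\text{ for }y'\in p(y),
\end{equation}
and that
\begin{equation}\label{A4}\tag{A4}
\eta_n=\int\kappa_n(s,\cdot)\,\rho_{n-1}(ds)
\end{equation}
for a kernel $\kappa_n$ such that $\kappa_n(s,\cdot)$ is carried by $p^{-1}(s)$
and gives mass $0$ or $1$ to each fiber of $\ell$. Given $\xi_{\leq n-1}$, the
set $\xi_n$ is the union of independent $\kappa_n(s,\cdot)$-broods, one for each
cluster $s\subseteq\xi_{\leq n-1}$. So $\xi_n$ has intensity $\eta_n$.

We record two consequences. Write an element of $\C_n$ as a pair $(s,t)$ with
$s\in\C_{n-1}$ and $t\subseteq Y_n$. Let $R_n(s,\cdot)$ be the intensity of the
set of finite subsets of the union of the broods of all clusters
$s'\subseteq s$. Then
\begin{equation}\label{E:rho}
\rho_n=\rho_{n-1}\otimes R_n.
\end{equation}
For a strictly positive $w\in L^1(\eta_n)$ and almost every $s$, we have
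\[
\int\prod_{y\in t}w(y)\,R_n(s,dt)\leq
\exp\sum_{s'\subseteq s}\int w\,d\kappa_n(s',\cdot)<\infty .
\]
Hence each $\rho_n$ is $\sigma$-finite, and $\kappa_n$ is determined almost
everywhere by $\eta_n$. The second consequence is that the law of
$\xi=\bigcup_n\xi_n$ is $L$-invariant. Indeed, if the law of $\xi_{\leq n-1}$ is
invariant, then so is $\rho_{n-1}$, and $\kappa_n$ is equivariant by its
uniqueness.

Let $\rho$ be the common extension of the $\rho_n$ to $\bigcup_n\C_n$. A
\emph{covariance} over the cascade is a representation of $L$ on a Hilbert space
$K$ with a symmetric bilinear map $q\colon K\times K\to L^1(\rho)$ such that
\begin{equation}\label{A5}\tag{A5}
q(v,v)\geq0,\qquad \int q(v,v)\,d\rho=\|v\|^2,\qquad q(gv,gv)=g\,q(v,v).
\end{equation}
One may think of $K$ as a space of sections of a Hilbert bundle over the
clusters. Given $\xi$, let $W(v)$, $v\in K$, be a centered Gaussian family with
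\begin{equation}\label{E:cov}
\E\big(W(v)W(v')\mid\xi\big)=\sum_{s\subseteq\xi}q(v,v')(s).
\end{equation}
Here and below such sums run over clusters. The family is first defined on a
countable dense rational subspace and then extended using $\|W(v)\|_2=\|v\|$.

By \emph{data} $\D$ we mean a cascade with a covariance. Consider the
probability space generated by the variables $W(v)$ and
$\xi_n(u)=\sum_{y\in\xi_n}u(y)$, for $u\in L^1(\eta_n)$. The substitutions
\[
\xi_n(u)\mapsto\xi_n(gu),\qquad W(v)\mapsto W(gv)
\]
preserve joint laws and are continuous in $g$ in the $L^1$ norm. So they define
a system, which we denote by $\Sigma(\D)$.

If $Y_0$ is a point and $\eta_n=0$ for $n\geq1$, then $\Sigma(\D)$ is the
Gaussian action associated with $K$. If $Y_0$ is a point, $K=0$, and $\eta_n=0$
for $n\geq2$, and if $\mu$ is atomless, then it is the Poisson suspension of
$Y_1$. In degree $2$ one can put independent marks on pairs of Poisson points,
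attach a Poisson star to each point, and add isolated pairs. These three
possibilities are familiar from \cite{Ka}.

\subsection{Statement of the main result}

For a system $\Omega$ and a Borel set $A\subseteq X$, let $\F_A$ be the factor of
$L_{X\setminus A}$-invariant sets. A function $f\in L^2(\Omega)$ has
\emph{degree at most $k$} if, for each $r$, it is a sum of functions each of
which is $\F_A$-measurable for some union $A$ of at most $k$ many $r$-cells. Let
$\G_k$ be the factor generated by these functions, and put
$\E_k=\E(\,\cdot\mid\G_k)$. We call $\Omega$ \emph{sated} if
$\E'_kf=\E_kf$ for every extension $\Omega'$ of $\Omega$, every $k\geq0$, and
every $f\in L^2(\Omega)$. Primes refer to the objects associated with $\Omega'$.

A factor map $\Sigma(\D')\to\Sigma(\D)$ is \emph{elementary} if it is given by
\[
\xi_n=\phi_n(\xi'_n\cap U_n),\qquad W=W'\circ\theta,
\]
where $U_n\subseteq Y'_n$ are invariant Borel sets, $\phi_n\colon U_n\to Y_n$ are
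equivariant Borel maps that preserve locations, and $\theta\colon K\to K'$ is an
equivariant linear isometry. An \emph{isomorphism of data} consists of
equivariant measure isomorphisms $Y_n'\to Y_n$ that respect $\ell$ and $p$, and
of an equivalence of the representations that respects $q$.

\begin{theorem}\label{T:main}
Let $G$ be a Polish group, let $\mu$ be a Borel probability measure on a standard
Borel space, and consider systems for $L^0(\mu,G)$.

\noindent {\em Existence}: Every system is a factor of a sated system. Every
sated system is isomorphic to $\Sigma(\D)$ for some data $\D$.

\noindent {\em Uniqueness}: These presentations of sated systems can be chosen so
that every factor map between sated systems is elementary, and so that two sated
systems are isomorphic if and only if their data are isomorphic.
\end{theorem}

Thus an arbitrary system is described by data and maps between data.

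\begin{corollary}\label{C:eq}
Every system is isomorphic to a factor of the form
\[
\{C\subseteq\Sigma(\D)\colon \alpha_1^{-1}(C)=\alpha_2^{-1}(C)\},
\]
where $\alpha_1,\alpha_2\colon\Sigma(\D')\to\Sigma(\D)$ are elementary factor
maps.
\end{corollary}

\begin{proof}
Let $\Sigma(\D)$ be a sated extension of the given system $\Omega$. Let
$\Sigma(\D')$ be a sated extension of the relatively independent product
$\Sigma(\D)\times_\Omega\Sigma(\D)$. The two coordinate maps are elementary. The
preimages of a set under them agree exactly when the set belongs to the factor
$\Omega$.
\end{proof}

\subsection{Background results}

We need two classical facts. The first is the L{\'e}vy--It{\^o} decomposition
with fixed discontinuities allowed; see \cite[Chapter 1]{It} and
\cite[Section II.4]{JS}. The version for a sequence of processes follows by
applying the finite dimensional one to initial segments.

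\begin{proposition}\label{P:LI}
Let $M^j$, $j\in{\mathbb N}$, be centered, square integrable, c{\`a}dl{\`a}g
processes on $[0,1]$ that start at $0$ and jointly have independent increments.
Let $J$ be the random set of pairs $(t,x)$ with $x=(\Delta M^j_t)_j\neq0$, and let
$\nu$ be its intensity.
\begin{enumerate}
\item[(i)] The set $J$ consists of at most one point over each of the countably
many times charged by $\nu$ and of a Poisson process over the other times, all
these being independent. In particular, $I(u)=\sum_Ju-\int u\,d\nu$ extends from
$L^1(\nu)\cap L^2(\nu)$ to a contraction from $L^2(\nu)$ to $L^2(P)$.
\item[(ii)] We have $x_j\in L^2(\nu)$ and $M^j_t=I(1_{(0,t]}x_j)+W^j_t$, where
the $W^j$ are continuous, centered, jointly Gaussian, and jointly independent
of $J$.
\end{enumerate}
\end{proposition}

The second is Mecke's formula; see \cite[Theorem 4.1]{LP}.

\begin{proposition}\label{P:Me}
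If $\zeta$ is a Poisson process with atomless $\sigma$-finite intensity $\nu$ and
$F\geq0$ is measurable, then
$\E\sum_{y\in\zeta}F(y,\zeta\setminus\{y\})=\int\E F(y,\zeta)\,\nu(dy)$.
\end{proposition}

\subsection{Spectral measures and sated systems}

Given a representation of $L$, let $E_A$ be the projection onto the
$L_{X\setminus A}$-fixed vectors. For $G={\mathbb T}$, the next lemma is contained
in \cite{S1}.

\begin{lemma}\label{L:spec}
For each representation of $L$ there is a unique projection valued measure $\Pi$
on $\Fin(X)$ with $\Pi(\Fin(A))=E_A$ for all Borel sets $A\subseteq X$. It
commutes with the representation, and intertwining operators intertwine the
measures $\Pi$.
\end{lemma}

\begin{proof}
The projection $E_A$ commutes with $L$, since $L_{X\setminus A}$ is normal. An
intertwiner and its adjoint send fixed vectors to fixed vectors, so intertwiners
intertwine the $E_A$. In particular the $E_A$ commute, and
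$E_AE_B=E_{A\cap B}$. The vector $E_{X\setminus B}v$ lies in the closed convex
hull of $L_Bv$. Hence $E_{X\setminus B}\to1$ strongly as $\mu(B)\to0$, and
$A\mapsto E_A$ is strongly continuous on the measure algebra.

To a family $e$ of $r$-cells assign the projection
$\prod_{C\in e}(1-E_{X\setminus C})\prod_{C\notin e}E_{X\setminus C}$, where $C$
runs over $r$-cells. These assignments are consistent in $r$. They define a
projection valued measure $\Pi$ on the closed subsets $S$ of $X$ such that
$\Pi(\{S\subseteq A\})=E_A$ for clopen $A$.

Fix a unit vector $v$ and $\epsilon>0$, and let $S$ have law
$\|\Pi(\cdot)v\|^2$. Choose $\delta>0$ so that $S$ meets any given clopen set of
measure at most $\delta$ with probability at most $\epsilon$. Let $B$ be a union
of $r$-cells, each included independently with probability $\epsilon\delta$. By
Markov's inequality, $S$ meets $B$ with probability at most $2\epsilon$. A fixed
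infinite set meets $B$ with probability tending to $1$ as $r\to\infty$. So $S$
is almost surely finite.

Both $\Pi(\Fin(A))$ and $E_A$ are now continuous along monotone sequences of
sets, so they agree for all Borel $A$. The sets $\Fin(A)$ are closed under
intersection and generate the Borel sets of $\Fin(X)$. This gives the remaining
assertions.
\end{proof}

Note that $\Pi$ vanishes on $\{S\colon S\cap N\neq\emptyset\}$ when $\mu(N)=0$. If
$\mu$ is atomless, it follows that independent samples from spectral measures
are almost surely disjoint.

For a system, $E_A=\E(\,\cdot\mid\F_A)$. Put $H_n=\Pi(X^{(n)})L^2(\Omega)$. A
finite set has at most $k$ elements exactly when, for each $r$, it is covered by
at most $k$ many $r$-cells. So the functions of degree at most $k$ form the space
$H_0\oplus\dots\oplus H_k$. Thus $\G_0=\F_\emptyset$, and the $\G_k$ increase to
the full $\sigma$-field. The operator $\E_k$ commutes with $L$, hence with $\Pi$.

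We pause for a consequence of Lemma~\ref{L:spec} that is not used later.

\begin{corollary}\label{C:gen}
A generic measure preserving transformation $T$ commutes with no ergodic Boolean
action of any group $L^0(\mu,G)$ with $\mu$ atomless and $G$ Polish.
\end{corollary}

\begin{proof}
Suppose $T$ commutes with such an action. Two independent samples from the
spectral measure of a unit vector of mean zero are nonempty and disjoint. So
there are disjoint clopen sets $A$, $B$ with $\F_A$ and $\F_B$ nontrivial. These
$\sigma$-fields are $T$-invariant, and they are independent since
$E_AE_B=E_\emptyset=\E$. Take nonzero functions $u\in L^2(\F_A)$ and
$v\in L^2(\F_B)$ of mean zero. The spectral measure of $uv$ under $T$ is the
convolution of those of $u$ and $v$. So the maximal spectral type $\sigma$ of $T$
on functions of mean zero is not singular to $\sigma*\sigma$. For a generic $T$
it is singular \cite{dJL}.
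\end{proof}

In particular, if $G$ is abelian and $\mu$ is atomless, then a generic $T$ lies
in no continuous homomorphic image of $L^0(\mu,G)$. For $G={\mathbb T}$ this was
proved in \cite{S3}. For $G={\mathbb R}$ it contrasts with \cite{S2}, by which
the closed group generated by a generic $T$ is a continuous homomorphic image of
a closed subspace of $L^0(\mu,{\mathbb R})$.

The next proof is the usual one; compare \cite[Section 2.3]{Au}.

\begin{lemma}\label{L:sat}
Every system has a sated extension.
\end{lemma}

\begin{proof}
The norm $\|\E_kf\|$ does not decrease when we pass to an extension. We build
successive extensions $\Omega_1=\Omega,\Omega_2,\dots$ and fix a countable dense
subset of each $L^2(\Omega_i)$. At step $i$ we treat one pair $(f,k)$, with $f$ in
one of the sets fixed so far, in such a way that every pair is treated
infinitely often. We choose $\Omega_{i+1}$ so that $\|\E_kf\|$, computed in
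$\Omega_{i+1}$, is within $1/i$ of its supremum over all extensions of $\Omega_i$.
An extension $\Omega'$ of the inverse limit extends every $\Omega_i$. So
$\|\E'_kf\|\leq\|\E_kf\|$ for all our pairs, with $\E_k$ computed in the inverse
limit. Since $\G_k\subseteq\G_k'$, this gives $\E'_kf=\E_kf$ for a dense set of
functions $f$.
\end{proof}

Let $\N_{A,k}$ be the $\sigma$-field generated by the range of
$\Pi(\{S\colon|S\cap A|\leq k\})$. It contains $\G_k$. Consider the following
property of a system, required for all Borel sets $A\subseteq X$ and all $k\geq0$:
\begin{equation}\label{I}\tag{I}
\F_A\text{ and }\N_{A,k}\text{ are conditionally independent given }\G_k.
\end{equation}

\begin{lemma}\label{L:ind}
Sated systems have property \eqref{I}.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the relatively independent product of two copies of $\Omega$
over $\F_A$. Write $f^{(1)}$ and $f^{(2)}$ for the two copies of a function $f$.
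Since $g$ and $g_A$ agree on $\F_A$, we can let $g$ act on $\Omega'$ by
$g\times g_A$. Then $\Omega'$ extends $\Omega$ through the first coordinate.

The spectral measure of the representation $g\mapsto g_A$ on $L^2(\Omega)$ is the
image of $\Pi$ under $S\mapsto S\cap A$, because the projection onto the
$L_{A\setminus B}$-fixed vectors is $\Pi(\{S\colon S\cap A\subseteq B\})$. The map
$h\mapsto h^{(2)}$ intertwines this representation with the one on
$L^2(\Omega')$. So $h^{(2)}$ is $\G'_k$-measurable for $h\in L^2(\N_{A,k})$. If
$f\in L^2(\F_A)$, then also $\E_kf\in L^2(\F_A)$, and satedness gives
\[
\E(fh)=\E'\big(f^{(1)}h^{(2)}\big)=\E'\big((\E_kf)^{(1)}h^{(2)}\big)
=\E\big((\E_kf)h\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Lemmas~\ref{L:sat} and \ref{L:ind}, existence follows from the next
proposition.

\begin{proposition}\label{P:I}
A system with property \eqref{I} is isomorphic to some $\Sigma(\D)$. If it is
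ergodic, $Y_0$ can be taken to be a point.
\end{proposition}

\noindent {\bf Proof of existence.} Fix a system $\Omega$ with \eqref{I}. Let $Z$
be a standard Borel space with a Borel map $\ell\colon Z\to\Fin(X)$. A random
measure $\Lambda$ on $Z$ with $\sigma$-finite intensity is called \emph{local} if,
for each clopen set $A$, its restriction to $\{z\colon\ell(z)\subseteq A\}$ is
$\F_A$-measurable. The conditional intensity $\E_k\Lambda$ is then local too,
since $\E_k$ commutes with $E_A$. There are four steps.

\smallskip

{\em Step 1.} We split each degree into jumps and a Gaussian part. Fix $n\geq1$
and put
\[
D_n=\{f\in H_n\colon\E_{n-1}f=0\}.
\]
This space is invariant under $L$ and $\Pi$, and together with $\G_{n-1}$ it
generates $\G_n$. For $f\in D_n$ and a Borel set $B\subseteq X^{(n)}$, write
$f(B)=\Pi(B)f$. Let $P_\omega$ be a regular conditional probability given
$\G_{n-1}$.

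Let $B$ be the $r$-box determined by cells with union $A$. The variables $f(B)$
are $\F_A$-measurable. The variables $f(B')$, for the other $r$-boxes $B'$, are
$\N_{A,n-1}$-measurable. By \eqref{I}, the families $\{f(B)\colon f\in D_n\}$ are
therefore mutually independent given $\G_{n-1}$ as $B$ runs over the $r$-boxes.
By approximation in $L^2$, the same holds as $B$ runs over any disjoint Borel
sets.

We turn $X^{(n)}$ into a set of times, in the same way for all systems. Assign
disjoint closed subintervals of $(0,1)$ to the maximal boxes. If an $r$-box has
received an interval, assign to the $(r+1)$-boxes in it disjoint closed
subintervals of the interior of that interval, of at most half the length. This
gives a Borel injection $\iota\colon X^{(n)}\to(0,1)$. The process
\[
M^f_t=f\big(\iota^{-1}((0,t])\big)
\]
is a martingale that is right continuous in $L^2$. Take a c{\`a}dl{\`a}g version,
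and let $\Delta f(S)$ be its jump at $\iota(S)$. The expected quadratic variation
of $M^f$ on a Borel set $C$ is $\|f(\iota^{-1}(C))\|^2$. So all jumps occur in the
range of $\iota$, and
\begin{equation}\label{E:jump}
\E\sum_{S\in B}\Delta f(S)^2\leq\|f(B)\|^2 .
\end{equation}

Let $(f_j)$ enumerate a countable dense rational subspace of $D_n$ such that each
$f_j$ equals $f_j(B)$ for some finite union $B$ of boxes. Put
$Z_n=X^{(n)}\times({\mathbb R}^{\mathbb N}\setminus\{0\})$, with $\ell(S,x)=S$, and
\begin{gather*}
J_n=\{(S,x)\in Z_n\colon x=(\Delta f_j(S))_j\},\qquad \nu_n=\E_{n-1}J_n,\\
K_n=\{f\in D_n\colon\Delta f=0\}.
\end{gather*}
By \eqref{E:jump}, the intensity of $J_n$ is $\sigma$-finite, and $f_j$ and
$f_j(A^{(n)})$ have the same jumps on $A^{(n)}$. So $J_n$ and $\nu_n$ are local.
Approximating $f\in D_n$ by the $f_j$ and using \eqref{E:jump}, we also get the
following.
\begin{enumerate}
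\item[(a)] For $f\in D_n$ there is $\hat f\in L^2(\E J_n)$ such that, almost
surely, $\Delta f(S)=\hat f(S,x)$ for $(S,x)\in J_n$, and $\Delta f$ vanishes
outside $\ell(J_n)$.
\end{enumerate}
We claim two more properties.
\begin{enumerate}
\item[(b)] Given $\G_{n-1}$, the set $J_n$ is a $\nu_n$-brood, and $K_n$ is a
centered Gaussian family independent of $J_n$.
\item[(c)] $\G_n$ is generated by $\G_{n-1}$, $J_n$, and $K_n$.
\end{enumerate}

For almost every $\omega$, Proposition~\ref{P:LI} applies to the processes
$M^{f_j}$ under $P_\omega$. Its hypotheses hold at rational times, and extend to
all times by right continuity and Doob's inequality. We get compensated sums
$I(u)$, for $u\in L^2(\E J_n)$, and decompositions $f_j=I(x_j)+w_j$. Given
$\G_{n-1}$, the family $(w_j)$ is centered Gaussian and independent of $J_n$. We
check that
\begin{equation}\label{E:Iu}
I(u)\in D_n\quad\text{and}\quad\Pi(B)I(u)=I(1_Bu).
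\end{equation}
It is enough to show that $I(u)\in\Pi(B)D_n$ when $u$ is integrable and vanishes
outside a box $B$. Split $B$ into $r$-boxes. By locality, the spectral measure of
$I(u)$ is carried by the sets $S$ that are covered by the $n$ cells of one of
these boxes. This holds for all large $r$, so it is carried by
$B\cup\{S\colon|S|<n\}$. The second part has measure zero, since
$\E_{n-1}I(u)=0$. This proves \eqref{E:Iu}.

By \eqref{E:Iu}, $w_j\in D_n$ and $M^{w_j}$ is the continuous part of $M^{f_j}$.
So $w_j\in K_n$. For $f\in D_n$, the difference $f-I(\hat f)$ is a limit of
functions $w_j$. It follows that $K_n$ is the closed span of the $w_j$, and that
(c) holds.

For (b), it remains to see that the fibers of $\nu_n$ have mass $0$ or $1$. Put
$h_j=I(|x_j|)\in D_n$. Fix a typical $\omega$ and suppose that the fiber over some
$S$ has mass strictly between $0$ and $1$. Choose $j$ so that the integral $c$ of
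$|x_j|$ over this fiber is positive. With positive $P_\omega$-probability, $J_n$
has no point over $S$, and then $\Delta h_j(S)=-c$ by \eqref{E:Iu}. This
contradicts (a).

\smallskip

{\em Step 2.} We construct the local spaces. Let $Y_0=[0,1]$, and let $\xi_0$
consist of one random variable that generates $\G_0$. In the ergodic case we take
$Y_0$ to be a point. Write $\xi_{\leq k}|S$ for the set of particles of
$\xi_{\leq k}$ whose locations are contained in $S$, and similarly $\xi_k|S$.
Define recursively
\[
Y_n=\C_{n-1}\times Z_n,\qquad
\xi_n=\{(\xi_{\leq n-1}|S,\,S,\,x)\colon(S,x)\in J_n\}.
\]
Let $p$ and $\ell$ be the projections to $\C_{n-1}$ and $X^{(n)}$, and let $\eta_n$
be the intensity of $\xi_n$. There is at most one particle at each location, so
$\xi_{\leq k}|S$ is a cluster for every finite $S$. By induction, $\xi_n$ is local
and $\G_n$-measurable.

Suppose that the actions on $Y_0,\dots,Y_{n-1}$ have been defined and that
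$\xi_{\leq n-1}$ is equivariant. Consider the set of pairs $(\omega,S)$ with
$S\in\ell(J_n(\omega))$, with the measure that integrates counting measures
against $P$. Since $M^{gf}_t=gM^f_t$, we have
$\Delta(gf)(\omega,S)=\Delta f(g^{-1}\omega,S)$. So by (a) the random set
$\ell(J_n)$ is invariant, and $(\omega,S)\mapsto(g\omega,S)$ preserves our
measure.

The map sending $(\omega,S)$ to the particle of $\xi_n(\omega)$ at $S$ carries
this measure to $\eta_n$. Its $\sigma$-field is generated by $S$, by
$\xi_{\leq n-1}|S$, and by the functions $\Delta f$ for $f\in D_n$, so it is
invariant. We obtain a measure preserving action on $(Y_n,\eta_n)$ for which
$\ell$ is invariant, $p$ and $\xi_n$ are equivariant, and
$g\hat f=\widehat{gf}$.

Condition \eqref{A3} is clear, and \eqref{A1} follows from \eqref{E:jump}.
Suppose $g=1$ on a Borel set $A$. Then $(gf-f)(A^{(n)})=0$, so $g\hat f=\hat f$ on
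$\{y\colon\ell(y)\subseteq A\}$ by \eqref{E:jump}. On this set $g$ also fixes
$p(y)$, by induction. So it fixes all coordinates of $y$, which is \eqref{A2}.

To check continuity, give $Y_n$ its natural separable metrizable topology. By
induction and \eqref{E:jump}, each sequence $g_i\to1$ has a subsequence along
which $g_i^{-1}y\to y$ almost everywhere. For a continuous $u\in L^2(\eta_n)$, we
then have $g_iu\to u$ almost everywhere, and hence in $L^2$, as the norms are
equal. Such functions are dense, because the open sets $\{|x_j|>1/m\}$ have
finite measure and cover $Y_n$.

\smallskip

{\em Step 3.} We show that $\xi$ is a cascade, by an induction that also proves
the following lemma.

\begin{lemma}\label{L:key}
Let $\Lambda$ be a $\G_n$-measurable local random measure on $Z$. Let
$\Lambda^\sharp$ be its image under $z\mapsto(\xi_{\leq n}|\ell(z),\,z)$. Then
$\E\Lambda^\sharp=\rho_n\otimes\kappa$ for a kernel $\kappa$ from $\C_n$ to $Z$,
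and almost surely
\begin{equation}\label{E:key}
\Lambda^\sharp=\sum_{s\subseteq\xi_{\leq n}}\delta_s\otimes\kappa(s,\cdot).
\end{equation}
\end{lemma}

For $n=0$ the lemma says that $\Lambda$ is a function of $\xi_0$, which is true.
Let $n\geq1$. Assume that the lemma holds for $n-1$ and that $\xi_{\leq n-1}$ has
the law described in Subsection~\ref{Su:des}.

Apply the lemma for $n-1$ to $\nu_n$, and put
$\kappa_n(s,\cdot)=\delta_s\otimes\kappa(s,\cdot)$. By \eqref{E:key}, for a
cluster $s\subseteq\xi_{\leq n-1}$ the measure $\kappa(s,\cdot)$ is the restriction
of $\nu_n$ to the locations $S$ with $\xi_{\leq n-1}|S=s$. These sets of locations
form a $\G_{n-1}$-measurable partition of $X^{(n)}$. So (b) shows that \eqref{A4}
holds, after a change of $\kappa_n$ on a null set, and that given $\G_{n-1}$ the
set $\xi_n$ is the union of independent $\kappa_n(s,\cdot)$-broods. In particular
$\xi_{\leq n}$ has the required law, $\rho_n$ is $\sigma$-finite, and
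\eqref{E:rho} holds.

Now we prove the lemma for $n$. Multiplying $\Lambda$ by a positive function on
$Z$, we may assume that its intensity is finite. A $\rho_n$-null set almost surely
contains no cluster of $\xi_{\leq n}$. So the first marginal of
$\E\Lambda^\sharp$ is absolutely continuous with respect to $\rho_n$, and $\kappa$
exists and is unique almost everywhere. We choose it so that $\kappa(s,\cdot)$ is
carried by those $z$ for which $\ell(z)$ contains the locations of all particles
of $s$.

Let $\Theta$ be the right hand side of \eqref{E:key}. Write points of
$\C_n\times Z$ as $(s,t,z)$, with $s\in\C_{n-1}$ and $t\subseteq Y_n$, and give
them the location $\ell(z)$. Both $\Lambda^\sharp$ and $\Theta$ are local and
$\G_n$-measurable, and have finite intensity. We prove three assertions.

\smallskip

\noindent {\em Assertion 1: $\E_{n-1}\Lambda^\sharp=\E_{n-1}\Theta$.}

Let $\Lambda^\flat$ be the image of $\Lambda$ under
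$z\mapsto(\xi_n|\ell(z),\,z)$. Apply the lemma for $n-1$ to the local random
measure $\E_{n-1}\Lambda^\flat$. Marking it by $\xi_{\leq n-1}|\ell(z)$ gives
$\E_{n-1}\Lambda^\sharp$, whose intensity is
$\rho_{n-1}\otimes R_n\otimes\kappa$ by \eqref{E:rho}. Hence
\[
\E_{n-1}\Lambda^\sharp=\sum_{s\subseteq\xi_{\leq n-1}}
\delta_s\otimes\big(R_n(s,dt)\,\kappa((s,t),dz)\big).
\]
This equals $\E_{n-1}\Theta$, by the definition of $R_n$ and the conditional law
of $\xi_n$.

\smallskip

\noindent {\em Assertion 2: both measures are carried by
$\{(s,t,z)\colon t=\xi_n|\ell(z)\}$.}

For $\Lambda^\sharp$ this is the definition. For $\Theta$ we know that
$t\subseteq\xi_n|\ell(z)$. Consider the condition that $t$ has a particle at every
site of $\nu_n$ contained in $\ell(z)$. It depends on $\omega$ only through
$\G_{n-1}$, and it holds $\Lambda^\sharp$-almost everywhere. By Assertion 1 it
holds $\Theta$-almost everywhere. So $t$ can miss only particles that come from
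the Poisson part of $J_n$. Apply Proposition~\ref{P:Me} under $P_\omega$. The
expected $\Theta$-mass of the triples for which $t$ misses such a particle is at
most
\[
\int\nu_n^c\big(\{z'\in Z_n\colon\ell(z')\subseteq\ell(z)\}\big)\,
(\E_{n-1}\Theta)(ds,dt,dz).
\]
This is zero, since $\ell(z)$ is finite and $\nu_n^c$ charges no fiber.

\smallskip

\noindent {\em Assertion 3: a local $\G_n$-measurable random measure $\Xi$ of
finite intensity, carried by $\{t=\xi_n|\ell(z)\}$, is determined by
$\E_{n-1}\Xi$.}

Fix $j$ and put $f=f_j$. For a finite set $S$, let $A_r(S)$ be the union of the
$r$-cells that meet $S$, and put $F_r(S)=f(A_r(S)^{(n)})$. Recall that $f$ is
carried by finitely many boxes. So for large $r$, the variable $F_r(S)$ is the sum
of the increments of $M^f$ over the intervals of the $r$-boxes that contain the
elements of $S^{(n)}$. The paths are c{\`a}dl{\`a}g, so almost surely, for
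\emph{all} finite $S$ simultaneously,
\begin{equation}\label{E:lim}
F_r(S)\longrightarrow F(S):=\sum_{T\in S^{(n)}}\Delta f(T)
=\sum_{y\in\xi_n|S}x_j(y).
\end{equation}
Put $\psi_r(\omega,S)=\int e^{i(f-F_r(S))}\,dP_\omega$, and define
$\psi(\omega,S)$ in the same way from $F$. For almost every $\omega$, we have
$\psi_r(\omega,S)\to\psi(\omega,S)$ for all $S$.

Let $C\subseteq\C_n\times Z$ be Borel, and let $C_A$ be the part of $C$ where
$A_r(\ell(z))=A$. The variables $\Xi(C_A)$ and $f(A^{(n)})$ are $\F_A$-measurable,
while $f-f(A^{(n)})$ is $\N_{A,n-1}$-measurable. Applying \eqref{I} and summing
over the finitely many sets $A$, we get
\[
\E_{n-1}\big(e^{if}\,\Xi(C)\big)(\omega)=
\iint_C e^{iF_r(\ell(z))}\,\psi_r(\omega,\ell(z))\,d\Xi\,dP_\omega .
\]
Let $r\to\infty$. By \eqref{E:lim} and dominated convergence,
\[
\E_{n-1}\big(e^{if}\,\Xi(C)\big)(\omega)=
\int_C\exp\Big(i\sum_{y\in t}x_j(y)\Big)\,\psi(\omega,\ell(z))\,
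d(\E_{n-1}\Xi)(\omega).
\]
The functions $he^{if_j}$, with $h\in L^\infty(\G_{n-1})$, span a self-adjoint
algebra that generates $\G_n$. So these conditional expectations determine the
integrable $\G_n$-measurable variable $\Xi(C)$. This proves Assertion 3.

\smallskip

The three assertions give $\Lambda^\sharp=\Theta$, and the induction is complete.

\smallskip

{\em Step 4.} We identify the Gaussian field. The space $K_n$ is closed and
$L$-invariant. For $f\in K_n$, put $c_f(B)=\E_{n-1}(f(B)^2)$. By Step 1 this is
countably additive in $L^1$, so it has a version that is a random measure on
$X^{(n)}$. It is local and $\G_{n-1}$-measurable, and its intensity has total mass
$\|f\|^2$. Mark it by $\xi_{\leq n-1}$ as in Lemma~\ref{L:key}, and let $q(f,f)$ be
the density of the first marginal of $\E c_f^\sharp$ with respect to
$\rho_{n-1}$. The map $f\mapsto c_f$ is quadratic and equivariant, so $q$
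polarizes to a bilinear map satisfying \eqref{A5}. Lemma~\ref{L:key} gives
\[
\E_{n-1}(f^2)=\sum_{s\subseteq\xi_{\leq n-1}}q(f,f)(s).
\]

Extend $q(f,f)$ by zero outside $\C_{n-1}$. Let $K=\bigoplus_nK_n$, with $q$
vanishing on pairs from different summands, and let $W$ be the inclusion of $K$
in $L^2(\Omega)$. This completes the data $\D$.

By (b), $\xi_n$ and $W|K_n$ are independent given $\G_{n-1}$. By Step 3 and the
last formula, their conditional laws depend only on $\xi_{\leq n-1}$ and are
those of the model. So $(\xi,W)$ has the law prescribed in
Subsection~\ref{Su:des}. The pair is equivariant, and by (c) it generates every
$\G_n$, hence the full $\sigma$-field. Thus $\Omega$ is isomorphic to
$\Sigma(\D)$, and Proposition~\ref{P:I} is proved.

\medskip

\noindent {\bf Proof of uniqueness.} We use the presentations just constructed.
Let $\Omega$ be a factor of $\Omega'$, with both systems sated. Then
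$H_n\subseteq H'_n$, and satedness of $\Omega$ gives $D_n\subseteq D'_n$. For
$f\in D_n$, the process $M^f$ is the same in both systems. So
$K_n\subseteq K'_n$, and we let $\theta$ be the inclusion.

Since $\G_0\subseteq\G_0'$, we have $\xi_0=\phi_0(\xi'_0)$ for a Borel map $\phi_0$
on $U_0=Y_0'$. Let $n\geq1$, and let $(f_j)$ be the sequence chosen in $D_n$. By
(a) for $\Omega'$, the jumps of $f_j$ are given by a Borel function $\hat f_j$ on
$Y'_n$. Let $U_n$ be the set where some $\hat f_j$ is nonzero, and put
\[
\phi_n(y)=\Big(\bigcup_{k<n}\phi_k\big(p(y)\cap U_k\big),\ \ell(y),\
(\hat f_j(y))_j\Big).
\]
By induction, $\xi_n=\phi_n(\xi'_n\cap U_n)$. The sets $\xi_n$ and $\xi'_n$ are
equivariant and have at most one particle at each location. So $U_n$ is invariant
and $\phi_n$ is equivariant, and the factor map is elementary.

If the factor map is an isomorphism, then $D_n=D_n'$ and $K_n=K'_n$. By
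induction, $Y_n$ and $Y_n'$ then realize the same $\sigma$-field on the space of
pairs $(\omega,S)$ from Step 2. So $\phi_n$ is a measure isomorphism. It respects
$\ell$ and $p$, and it respects $q$ by the definition in Step 4. Conversely,
isomorphic data clearly give isomorphic systems. \qed

\section{Actions of $L^0(\mu,G)$ for locally compact $G$}

From now on $G$ is a locally compact Polish group. Order $X$ lexicographically.
For $S=\{x_1<\dots<x_n\}$ and $g\in L$, put
$g[S]=(g(x_1),\dots,g(x_n))\in G^n$.

\subsection{Description of the data}

In this case the ingredients of $\Sigma(\D)$ are classical objects.

\begin{proposition}\label{P:lc}
\begin{enumerate}
\item[(i)] The representations of $L$ are exactly the direct sums over $n\geq0$ of
the representations $g\mapsto\int^\oplus\tau_S(g[S])\,d\lambda_n(S)$. Here
$\lambda_n$ is a measure on $X^{(n)}$ whose marginals are absolutely continuous
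with respect to $\mu$, and $(\tau_S)$ is a measurable field of representations
of $G^n$.
\item[(ii)] The local spaces of degree $n$ are, up to isomorphism, exactly the
measure preserving Borel $G^n$-spaces $(Y,\eta)$ with an invariant map $\ell$
satisfying \eqref{A1}, on which $L$ acts by $gy=g[\ell(y)]\,y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The formula in (i) defines a continuous representation, by dominated convergence
along almost everywhere convergent subsequences. Disintegrating $\eta$ over
$\ell$, we see that the formula in (ii) preserves $\eta$ and that its Koopman
representation has the form in (i).

Conversely, let $\pi$ be a representation of $L$. On the range of $\Pi(B)$, where
$B$ is the maximal box determined by cells $C_1<\dots<C_n$, let $a\in G^n$ act as
the function equal to $a_i$ on $C_i$ and to $1$ elsewhere. This defines a
continuous representation $\tau_n$ of $G^n$ on the range of $\Pi(X^{(n)})$ that
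commutes with $\Pi$. Two functions that agree on $A$ act in the same way on the
range of $E_A$. So for $g$ with finitely many values,
\begin{equation}\label{E:tau}
\pi(g)=\sum_n\sum_{a\in G^n}\tau_n(a)\,\Pi(\{S\in X^{(n)}\colon g[S]=a\}).
\end{equation}
Since $G^n$ is locally compact, $\tau_n$ disintegrates over $\Pi$
\cite[18.7]{Di}. This gives (i) for these $g$, and by continuity for all $g$.

For a local space, the same recipe gives a Boolean action of $G^n$ that preserves
$\ell$. By Mackey's theorem \cite{Ma} it comes from a Borel action, and $\ell$ can
be made strictly invariant \cite[Appendix B]{Zi}. The formula in (ii) holds for
$g$ with finitely many values by \eqref{A2}, and hence for all $g$.
\end{proof}

\subsection{Statement of the theorem}

A sated extension of an ergodic system need not be ergodic. Moreover, Boolean
actions of $L$ need not have ergodic decompositions: think of
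$L^0(\mu,{\mathbb T})$ rotating the fibers of $X\times{\mathbb T}$. So the next
theorem requires a separate argument. By a nonsingular Boolean action we mean an
action by classes of nonsingular transformations whose Koopman representation is
continuous.

\begin{theorem}\label{T:erg}
Let $G$ be a locally compact Polish group and let $\mu$ be atomless. Every
ergodic nonsingular Boolean action of $L^0(\mu,G)$ preserves an equivalent
probability measure. With that measure it is a factor of an ergodic system
$\Sigma(\D)$ in which $Y_0$ is a point.
\end{theorem}

\begin{corollary}\label{C:gauss}
Under the same assumptions, all ergodic systems for $L^0(\mu,G)$ are factors of
ergodic Gaussian actions if and only if $G$ is compact.
\end{corollary}

\begin{proof}
Let $G$ be compact and let $\Sigma(\D)$ be as in Theorem~\ref{T:erg}. Suppose that
$\eta_n\neq0$ for some $n\geq1$, and take the least such $n$. By \eqref{A1} there
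are no sites, so $\xi_n$ is a Poisson process with intensity $\eta_n$. Averaging a
positive integrable function over $G^n$, we find an invariant set of finite
positive measure in $Y_n$. The number of particles in it is invariant and not
constant, a contradiction. So $\Sigma(\D)$ is Gaussian.

Let $G$ be noncompact. Consider the Poisson suspension of $X\times G$, with the
product of $\mu$ and left Haar measure. It is ergodic, since the subgroup of
constant functions acts on it in a mixing way. The centered number of particles
in a set of finite positive measure lies in $H_1$ and is not Gaussian.

On the other hand, consider an ergodic Gaussian action with first chaos $K$.
Independent samples $S_1,\dots,S_d$ from the spectral measure of $K$ are nonempty
and disjoint, so they are separated by disjoint clopen sets $A_1,\dots,A_d$. On
$E_{A_1}K\otimes\dots\otimes E_{A_d}K$ the groups $L_{A_i}$ act on separate tensor
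factors. So the spectral measure of $K^{\otimes d}$ is the image of
$\Pi^{\otimes d}$ under taking unions, and it is carried by sets with at least $d$
elements. Hence $H_1$ lies in the first chaos and consists of Gaussian variables.
\end{proof}

Since Theorem~\ref{T:main} allows atoms, it also applies to the second family of
groups studied in \cite{S1}.

\begin{corollary}\label{C:cont}
Let $M$ be a nonempty, compact, metrizable, zero-dimensional space. Every
probability preserving Boolean action of $C(M,{\mathbb T})$ is a factor of the
restriction of a system $\Sigma(\D)$ for $L^0(\nu,{\mathbb T})$, for some Borel
probability measure $\nu$ on $M$.
\end{corollary}

\begin{proof}
By \cite[Corollary 3.2]{S1}, the Koopman representation is the composition of the
natural map $C(M,{\mathbb T})\to L^0(\nu,{\mathbb T})$, for some $\nu$, with a
continuous representation. This map has dense image, and Koopman operators form a
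closed subgroup of the unitary group. So the action extends to
$L^0(\nu,{\mathbb T})$, and Theorem~\ref{T:main} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T:erg}}

We need two remarks on property \eqref{I}, which hold for every $\mu$.

\begin{lemma}\label{L:her}
\begin{enumerate}
\item[(i)] If \eqref{I} holds for clopen sets, then it holds for Borel sets.
\item[(ii)] If a system has property \eqref{I}, then so does each factor $\F_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Property \eqref{I} for $A$ and $k$ says that, for all $f\in L^2(\Omega)$,
\[
E_A(1-\E_k)\exp\big(i\,\Pi(\{S\colon|S\cap A|\leq k\})f\big)=0 .
\]
The left hand side is continuous in $A$ on the measure algebra.

(ii) Let $\G^B_k$ be the $\sigma$-field $\G_k$ of the system $\F_B$. It is
generated by $E_BH_0,\dots,E_BH_k$. We show by induction that $E_B$ maps
$L^2(\G_k)$ into $L^2(\G_k^B)$. This is clear for $k=0$. For $k\geq1$, the
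functions $he^{if}$ with $h\in L^\infty(\G_{k-1})$ and $f\in H_k$ are total in
$L^2(\G_k)$. The function $f-E_Bf$ is $\N_{B,k-1}$-measurable, so \eqref{I} gives
\[
E_B(he^{if})=e^{iE_Bf}\,E_B\E_{k-1}\big(he^{i(f-E_Bf)}\big).
\]
This is $\G_k^B$-measurable by the inductive hypothesis.

Now let $f\in L^2(\F_{A\cap B})$. Then $\E(f\mid\N_{A,k})=\E_kf=E_B\E_kf$ is
$\G^B_k$-measurable. The $\sigma$-field $\N_{A,k}$ of the system $\F_B$ lies
between $\G_k^B$ and $\N_{A,k}$, so \eqref{I} holds for $\F_B$.
\end{proof}

{\em Step 1.} We find the invariant measure. Consider the Koopman representation
of the given nonsingular action. Partition $X$ into finitely many sets $C$ so
small that each $L_C$ has a nonzero fixed vector. The $L_C$-fixed vectors form an
$L$-invariant closed sublattice. By ergodicity it contains a strictly positive
function $u$. If $v\geq0$ is nonzero, then $E_{X\setminus C}v\geq0$, since it lies
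in the closed convex hull of $L_Cv$. It is also nonzero, since
$\langle E_{X\setminus C}v,u\rangle=\langle v,u\rangle>0$. So
$E_\emptyset=\prod_CE_{X\setminus C}$ is not zero. The square of a fixed unit vector
is the density of an invariant probability measure $P$. By ergodicity, $P$ is
equivalent to the given measure.

\smallskip

{\em Step 2.} We disintegrate a sated extension $\Omega'$ of $(\Omega,P)$, at the
price of enlarging $\mu$. Let $P'=\int P_z\,dz$ be the disintegration over
$\G'_0$, so that $L^2(P')=\int^\oplus L^2(P_z)\,dz$. Let $\Gamma$ be the countable
group of locally constant functions from $X$ to a countable dense subgroup of $G$.
It is dense in $L^0(\mu',G)$ for every Borel probability measure $\mu'$ on $X$.
Realize its actions on $\Omega'$ and $\Omega$ by Borel maps. For almost every $z$,
the measure $P_z$ is $\Gamma$-invariant and the factor map is
$\Gamma$-equivariant $P_z$-almost everywhere. The factor map also carries $P_z$ to
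$P$, since $\E_0'f=\E f$ for $f\in L^2(\Omega)$ by ergodicity.

The measure $\Pi$ and the representations $\tau_n$ in \eqref{E:tau}, formed for
$\Omega'$, commute with $L^\infty(\G'_0)$. As $G^n$ is locally compact, they
disintegrate into projection valued measures $\Pi_z$ and continuous
representations $\tau_{n,z}$ commuting with $\Pi_z$. For almost every $z$, formula
\eqref{E:tau} holds on $L^2(P_z)$ for all $g\in\Gamma$. Choose a probability
measure $\mu_z$ on $X$ with respect to which $\mu$ and all marginals of $\Pi_z$ are
absolutely continuous. By Proposition~\ref{P:lc}(i), the representation of
$\Gamma$ on $L^2(P_z)$ extends continuously to $L^0(\mu_z,G)$. So
$\Omega_z=(\Omega',P_z)$ is a system for this group.

For clopen $A$, the projection $E_A$ is the projection onto the vectors fixed by
the countable group $\{g\in\Gamma\colon g=1\text{ on }A\}$. This is true both in
$\Omega'$ and in $\Omega_z$, and such projections disintegrate. Hence, for almost
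every $z$, the spectral measure of $\Omega_z$ is $\Pi_z$. Taking $A=\emptyset$, we
see that $\Omega_z$ is ergodic.

Fix a sequence $(u_i)$ of bounded Borel functions on $\Omega'$ that is dense in
$L^2$ of every Borel probability measure. For given $A$ and $k$, each
$\sigma$-field in \eqref{I} is generated by the functions $\Pi(B)u_i$ for a
suitable set $B$. Under $P_z$, these functions are $\Pi_z(B)u_i$, and they
generate the corresponding $\sigma$-field of $\Omega_z$. Conditional independence
over a $\sigma$-field containing $\G'_0$ passes to almost every $P_z$. So almost
every $\Omega_z$ satisfies \eqref{I} for the countably many clopen sets, and then
for all Borel sets by Lemma~\ref{L:her}(i).

\smallskip

{\em Step 3.} We return to $\mu$. Fix one $z$ with all the properties above, and
put $B=\{d\mu/d\mu_z>0\}$. The natural homomorphism from $L^0(\mu_z,G)$ onto $L$
has as its kernel the functions equal to $1$ on $B$, and it restricts to an
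isomorphism on the functions equal to $1$ outside $B$. By density of $\Gamma$, the
factor map $\Omega_z\to\Omega$ is equivariant with respect to this homomorphism.
So $\Omega$ is contained in the factor $\F_B$ of $\Omega_z$. This factor is an
ergodic system for $L$, and it has property \eqref{I} by Lemma~\ref{L:her}(ii).
Proposition~\ref{P:I} completes the proof. \qed

\end{document}
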